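# Crystalline and ℓ-adic companions on singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligne's companion conjecture concerns normal varieties over a finite field. Its crystalline part, the *petits camarades* conjecture, is known for smooth varieties. We construct all companions, crystalline and ℓ-adic, on varieties with strongly F-regular singularities in any dimension and characteristic, on reductive quotients of smooth affine varieties, and on klt threefolds in characteristic $p>5$. We deduce a curve-by-curve Langlands correspondence with $p$-adic coefficients on these varieties. Both results come from a gluing theorem for Frobenius eigenvalues, whose hypothesis we show to be optimal for isolated singularities.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$, and let $k_n\subset\bar k$ be its extension of degree $n$. A *variety* is a separated $k$-scheme of finite type. Fix $\overline{\mathbb Q}\subset\mathbb C$. A *place* $\lambda$ is a prime $\ell$, possibly $p$, together with an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$.

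A *$\lambda$-adic coefficient object* is a lisse Weil $\overline{\mathbb Q}_\ell$-sheaf if $\ell\ne p$, and an overconvergent $F$-isocrystal with $\overline{\mathbb Q}_p$-coefficients if $\ell=p$. It is *algebraic* if its Frobenius eigenvalues lie in $\overline{\mathbb Q}$. Two algebraic objects are *companions* if their Frobenius characteristic polynomials agree at every closed point. Deligne [D1, 1.2.10] conjectured that companions exist on every normal variety.

### Previous results

- **Curves.** Abe [A1] proved that the existence of crystalline companions on curves is equivalent to the Langlands correspondence with $p$-adic coefficients. He later proved both statements [A2]. The $\ell$-adic case is due to L. Lafforgue [Laf].
- **Smooth varieties.** Companions between places not above $p$ are due to Deligne [D2] and Drinfeld [Dr]. The passage from $p$ to $\ell$ is due to Abe–Esnault [AE] and Kedlaya [K1]. Crystalline companions are due to Kedlaya [K2].
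- **Singular varieties, places not above $p$.** Zheng [Z] treated coarse moduli spaces of smooth stacks, in particular quotient singularities. D'Addezio [DA] studied the obstruction to descending a companion from a smooth model, and showed that it vanishes for certain contractions.

Drinfeld [Dr, §6] showed that his method of gluing from curves fails on some normal varieties. I know of no previous existence theorem for crystalline companions on singular varieties.

### New results

A Noetherian domain is a *splinter* if it is a direct summand, as a module, of each of its finite extensions.

**Theorem A.** *Let $X$ be a normal variety covered by open subsets, each of one of the following types.*

- *(a) All its local rings are splinters. This holds if it is strongly F-regular.*
- *(b) Étale locally, it admits a finite surjection from a smooth variety.*
- *(c) It is $\operatorname{Spec}k[V]^H$, with $V$ smooth affine and $H$ reductive, not necessarily connected.*
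- *(d) It underlies a three-dimensional klt pair, and $p>5$.*
- *(e) It has a projective resolution in which each reduced geometric closed fibre is either normal or a nodal curve whose dual graph is a tree.*

*Then every algebraic coefficient object on $X$ has a companion at every place, including those above $p$. The companion is unique up to semisimplification.*

*If $X$ is connected, irreducible objects with determinant of finite order are algebraic, and companionship is a bijection between their isomorphism classes at any two places.*

Class (a) includes normal toric varieties, Schubert varieties, and the reductions modulo large primes of any klt variety. No resolution of singularities is assumed in (a)–(c).

To my knowledge, the crystalline statement is new in all five classes. Classes (a), (c) and (d) are new even for places not above $p$. For those places, (b) and (e) overlap with [Z] and [DA].

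Theorem A follows from a more general statement. A *quasi-resolution* of a connected normal affine variety $X$ is a map $f:Y=W/G\to X$, where:

- $W$ is smooth and connected, and $W\to X$ is a projective alteration;
- $G$ is a finite group of $X$-automorphisms of $W$;
- $k(Y)/k(X)$ is purely inseparable.

Quasi-resolutions exist by de Jong [dJ, Theorem 5.13]; see also [CR]. Their fibres are geometrically connected, by Stein factorization.

**Definition.** A normal variety is *admissible* if it is covered by connected affine opens having a quasi-resolution whose closed fibres $Y_x$ satisfy both of the following.

- **(G)** A finite étale cover of $Y_x\otimes_k\bar k$ is split if its pullback to every smooth $\bar k$-variety is split.
- **(R)** $Y_x$ has a point over every extension of $k(x)$ of sufficiently large degree.

Here a cover is *split* if it is trivial on each connected component. A variety étale over an admissible one is admissible, by base change.

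A *Frobenius datum* $t$ of rank $r$ on $X$ assigns to each closed point $x$ a multiset $A_x$ of $r$ nonzero algebraic numbers. We identify it with the function
$$t(x,n)=\sum_{\alpha\in A_x}\alpha^{n/\deg x},\qquad x\in X(k_n).$$
Data pull back along morphisms. A coefficient object *realizes* $t$ if its Frobenius eigenvalues at each $x$ form the multiset $A_x$.

**Theorem B.**

1. *Let $X$ be admissible, and let $t$ be a Frobenius datum on $X$. Suppose that for every dominant morphism from a smooth connected variety $T$ to a component of $X$, some coefficient object realizes $t|_T$. Then for every place $\lambda$, a semisimple $\lambda$-adic object on $X$ realizes $t$. It is unique up to isomorphism.*
2. *The varieties in Theorem A are admissible.*
3. *Let $X$ be normal with isolated singularities. If the assertion of (1) holds for every variety étale over $X$, then $X$ is admissible.*

Call a datum on a smooth connected curve $C$ *automorphic* if it is the union of the Hecke eigenvalues of finitely many cuspidal representations of general linear groups over $k(C)$, unramified on $C$. Call it *tame* if moreover their $\ell$-adic parameters are everywhere tamely ramified, for a fixed $\ell\neq p$.

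**Corollary C.** *Let $X$ be admissible. Let $t$ be a datum whose polynomials $\prod_{\alpha\in A_x}(T-\alpha)$ have coefficients in one number field, and whose eigenvalues are units at all finite places not above $p$. The following are equivalent.*

1. *An overconvergent $F$-isocrystal on $X$ realizes $t$.*
2. *The datum $t|_C$ is automorphic for every smooth connected curve $C\to X$, and there is a dominant étale map $X'\to X$ such that $t|_C$ is tame for every curve $C\to X'$.*

The smooth case is an input to our proofs. We do not prove Deligne's conjecture for all normal varieties. For example, surface singularities with a cycle in their resolution graph are not covered.

The idea of descending along the fibres of a modification comes from [Dr, §6] and [DA]. Twisting Frobenius by a finite group action is a classical device of Deligne and Lusztig. The link between rational singularities and rational points goes back to Blickle–Esnault [BE].

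## 2. Facts about coefficient objects

Fix a place, and an isomorphism $\iota:\overline{\mathbb Q}_\ell\to\mathbb C$ over $\overline{\mathbb Q}$. Define a category $\mathcal G(X)$ as follows.

- If $\ell\ne p$, it consists of the lisse $\overline{\mathbb Q}_\ell$-sheaves on $X_{\bar k}$.
- If $\ell=p$, it consists of the overconvergent isocrystals on $X$ over $W(k)[1/p]$, with scalars extended to $\overline{\mathbb Q}_p$. We fix an embedding of $\bigcup_nW(k_n)$ in $\overline{\mathbb Q}_p$.

Coefficient objects form the category $\mathcal C(X)$ of pairs $(E,\Phi)$ with $E\in\mathcal G(X)$ and $\Phi:\mathrm{Fr}^*E\xrightarrow{\sim}E$. Here $\mathrm{Fr}$ is the $q$-Frobenius of $X$.

Each $x\in X(\bar k)$ gives a fibre $E_x$ and a map $\Phi:E_{\mathrm{Fr}\,x}\to E_x$. For $x\in X(k_n)$, the Frobenius of $E_x$ is $\Phi^n$.

We use the following known results.

**(F1) Tannakian structure.** The category $\mathcal G(X)$ is a product of neutral Tannakian categories indexed by $\pi_0(X_{\bar k})$. Each $E\mapsto E_x$ is a fibre functor on the corresponding factor. Pullbacks are exact tensor functors compatible with fibres.

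Call $E$ *constant* if in each factor it is a sum of copies of the unit. For objects of $\mathcal C(X)$, the word refers to the underlying object of $\mathcal G(X)$. Subquotients of constant objects are constant.

A constant object has canonical *transport* maps $\tau_{x,x'}:E_x\to E_{x'}$, for $x,x'$ in the same geometric component. They are transitive. They commute with pullback and with morphisms between constant objects.

**(F2) Descent.** Morphisms descend along proper surjections and Zariski covers. Descent data for such covers are effective if $\ell=p$ [Laz, Theorem 5.1, Corollary 5.2]. If $\ell\ne p$, they are effective provided they preserve a lattice, since finite étale covers descend [SGA1, IX 4.12].

**(F3) Open subsets.** If $X$ is normal and $U\subset X$ is dense and open, then $\mathcal G(X)\to\mathcal G(U)$ is fully faithful and its image is closed under subobjects. The same follows for $\mathcal C$.

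For $\ell\ne p$, this is the surjectivity of $\pi_1(U)\to\pi_1(X)$. For $\ell=p$, see [LZ, §2], which builds on [K0, Ts].

**(F4) Homotopy sequence.** Let $g:V\to T$ be smooth and projective with geometrically connected fibres, and let $T$ be smooth and affine. An object of $\mathcal G(V)$ that is constant on all closed fibres is a pullback from $T$.

This is the homotopy exact sequence, [SGA1, X 1.4] for $\ell\neq p$ and [LP] for $\ell=p$. The rational base point required there is obtained by a finite field extension and Galois descent.

**(F5) Smooth varieties.** Let $X$ be smooth and connected.

1. Algebraic objects have companions at every place. Irreducibility and finite order of the determinant are preserved [K2, Theorems 0.1.1, 0.1.2].
2. Irreducible objects with determinant of finite order are algebraic and pure of weight $0$ [K2, Theorem 0.1.1]. Every irreducible object is a twist of such an object by a rank one object on $\operatorname{Spec}k$ [D1, 1.3.4; A1, Lemma 6.1]. Hence it is $\iota$-pure.
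3. An $\iota$-pure object is semisimple in $\mathcal G(X)$ [D1, 3.4.1; AC, Theorem 4.3.1].
4. A semisimple object is determined by its Frobenius eigenvalues [K1, Theorem 3.3.1].

Combining (F3) and (F5.4) gives:

**(U)** *On a normal variety, two coefficient objects with the same Frobenius eigenvalues on a dense open subset have isomorphic semisimplifications.*

**Lemma 2.1.** *Let $h:T'\to T$ be a proper surjection, let $M,N\in\mathcal G(T)$, and let $u_z:M_z\to N_z$ be linear maps for $z\in T(\bar k)$. If the maps $u_{h(z')}$ are the fibres of a morphism $h^*M\to h^*N$, then the $u_z$ are the fibres of a morphism $M\to N$.*

*Proof.* The two pullbacks of the given morphism to $T'\times_TT'$ have the same fibres. They agree by (F1), so (F2) applies. ∎

## 3. Two descent results

**Proposition 3.1.** *Let $Z$ be a variety such that $Z_{\bar k}$ satisfies (G). If $E\in\mathcal G(Z)$ is constant on every smooth locally closed subvariety, then $E$ is constant.*

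*Proof.* Stratify $Z_{\rm red}$ by finitely many smooth connected subvarieties $S_i$. Let $Z_0$ be the disjoint union of the normalizations of their closures. The map $Z_0\to Z$ is finite and surjective, and $E|_{Z_0}$ is constant by (F3).

Every morphism to $Z$ from a smooth connected $\bar k$-variety $T$ lifts to $Z_0$. Indeed, a dense open subset of $T$ maps into some $S_i$. The resulting lift extends because $T$ is normal and $Z_0\to Z$ is finite.

Let $\Delta$ be the finite 2-complex whose vertices, edges and triangles are the geometric connected components of
$$Z_0,\qquad Z_0\times_ZZ_0,\qquad Z_0\times_ZZ_0\times_ZZ_0,$$
attached by the projections. A descent datum on a constant object of $\mathcal G(Z_0)$ is the same as a local system of vector spaces on $\Delta$. A descent datum on a split finite cover of $Z_{0,\bar k}$ is the same as a finite covering of $\Delta$. By descent of morphisms, the descended object is constant exactly when the local system is trivial. Likewise, the descended cover is split exactly when the covering is trivial.

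Suppose $E$ is not constant. On some component of $\Delta$, its local system then has a nontrivial, finitely generated, linear monodromy group. Such groups are residually finite by Malcev's theorem, so $\Delta$ has a nontrivial finite covering.

This covering descends to a nonsplit finite étale cover of $Z_{\bar k}$ that splits on $Z_{0,\bar k}$. It therefore splits on every smooth $\bar k$-variety mapping to $Z$, contradicting (G). ∎

**Proposition 3.2.** *Let $f:Y\to X$ be a proper surjection with geometrically connected fibres. Then $f^*:\mathcal G(X)\to\mathcal G(Y)$ is fully faithful. Its essential image consists of the objects that are constant on all closed fibres. The same holds for $\mathcal C$.*

*Proof.* A pullback $f^*N$ is constant on closed fibres, and transport within a fibre is the identity of $N_{f(y)}$. A morphism $u:f^*M\to f^*N$ commutes with transport, so $u_y$ depends only on $f(y)$. Lemma 2.1 gives full faithfulness. In particular Frobenius structures descend, and it suffices to treat $\mathcal G$.

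Let $E$ be constant on all closed fibres. Call two maps $a,b:T\to Y$ with $fa=fb$ *linked* if the transports $\tau_{a(z),b(z)}$ are the fibres of a morphism $a^*E\to b^*E$. We show that every such pair is linked.

Linkedness is transitive. By Lemma 2.1, it can be checked after a proper surjection $T'\to T$. So we may assume that $T$ is normal and integral.

*Reduction to one curve.* The geometric generic fibre of $Y\times_XT\to T$ is proper and connected. Its points $a$ and $b$ are therefore joined by a chain of images of smooth projective connected curves. Replace $T$ by a normal alteration over whose function field the chain is defined, and on which all its joining points extend to maps $T\to Y$.

By transitivity, we may assume that the chain is a single curve. Thus we have a smooth projective geometrically connected curve $C$ over $k(T)$, an $X$-morphism $c:C\to Y$, and points $\alpha,\beta\in C(k(T))$ mapping to $a,b$.

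*The case of one curve.* Choose a normal integral proper model $g:\overline C\to T$ of $C$ to which $c$ extends. Since $T$ is normal, all fibres of $g$ are geometrically connected.

Over a smooth affine dense open $T^\circ\subset T$, the map $g$ is smooth and projective, and $\alpha$ is a section. By (F4), $c^*E$ is a pullback from $T^\circ$ there. Restricting along $\alpha$ shows that it is the pullback of $a^*E|_{T^\circ}$. By (F3), this identification extends to an isomorphism
$$\theta:c^*E\xrightarrow{\sim}g^*a^*E\quad\text{on }\overline C.$$

Choose a modification $T'\to T$ on which $\alpha,\beta$ extend to $T$-morphisms $\alpha',\beta':T'\to\overline C$. The isomorphism $\theta$ commutes with transport in the connected fibres of $g$. Hence the fibres of $(\beta'^*\theta)^{-1}\circ\alpha'^*\theta$ are the maps $\tau_{a(z),b(z)}$. So $a$ and $b$ are linked.

*Conclusion.* Apply this to the two projections $Y\times_XY\to Y$. We obtain an isomorphism between the two pullbacks of $E$. It satisfies the cocycle condition because transport is transitive. If $\ell\ne p$, it preserves any lattice in $E$, since a lattice in a constant sheaf is constant. Thus $E$ descends by (F2). ∎

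## 4. The gluing theorem

### Proof of Theorem B(1)

We may assume that $X$ is connected. Fix the place $\lambda$. Uniqueness is (U).

Existence is local on $X$. Indeed, semisimple realizations on the members of a finite open cover become isomorphic, by (U), to a single object on a common dense open subset. By (F3), these isomorphisms give gluing data. If $\ell\neq p$, a lattice on that dense open extends uniquely to each member of the cover, so (F2) applies.

We may therefore assume that $X$ is affine, with a quasi-resolution $f:Y=W/G\to X$ satisfying (G) and (R). Write $\pi:W\to X$ for the alteration. Let $U$ be the smooth locus of $X$. By hypothesis and (F5.1), there is a semisimple $E_U\in\mathcal C(U)$ realizing $t|_U$. It is a direct sum of $\iota$-pure objects.

**Step 1: extension to smooth varieties.** *Let $T\to X$ be a morphism with $T$ smooth and every component dominant. The pullback $E'$ of $E_U$ to $T_U=T\times_XU$ extends to an object $E_T\in\mathcal C(T)$. This object realizes $t|_T$ and is a direct sum of $\iota$-pure objects.*

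We may assume that $T$ is connected. Let $M\in\mathcal C(T)$ be a semisimple realization of $t|_T$. By (U), $(E')^{ss}\simeq M|_{T_U}$.

By (F5.3), $E'$ is semisimple in $\mathcal G(T_U)$. It is therefore isomorphic in that category to $M|_{T_U}$, and so it extends to $\mathcal G(T)$. Its Frobenius structure and its direct sum decomposition extend by (F3).

Each irreducible constituent of a summand is $\iota$-pure, and its weight can be read on $T_U$. So each summand is $\iota$-pure. Finally $E_T^{ss}\simeq M$ by (U), so $E_T$ realizes $t|_T$.

By (F3), these extensions are unique up to unique isomorphism. They are therefore compatible with $X$-morphisms between such varieties $T$, and with composition. In particular, $E=E_W$ is $G$-equivariant. We write $g:E_w\to E_{gw}$ for the action on fibres.

**Step 2: twisted traces.** *If $w\in W(\bar k)$, $g\in G$, $n\geq1$ and $\mathrm{Fr}^nw=gw$, then*
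$$\operatorname{tr}(\Phi^n\circ g\mid E_w)=t(\pi(w),n).\tag{1}$$

Let $m$ be the order of $g$, and put $S=\operatorname{Spec}k_{nm}$. The automorphism $\gamma=(g,\mathrm{Fr}^n)$ generates a free action of $\mathbb Z/m$ on $W\times S$. The quotient $T$ is smooth and dominates $X$.

By Step 1, $E_T$ and $E$ have the same pullback to $W\times S$, and $\gamma$ acts on this pullback through $g$. For $s\in S(\bar k)$ we have $\mathrm{Fr}^n(w,s)=\gamma(w,s)$. So the image $u$ of $(w,s)$ lies in $T(k_n)$.

Under the identification $(E_T)_u=E_w$, Frobenius becomes
$$E_w\xrightarrow{\,g\,}E_{gw}=E_{\mathrm{Fr}^nw}\xrightarrow{\Phi^n}E_w.$$
Since $E_T$ realizes $t|_T$, formula (1) follows.

**Step 3: descent to $Y$.** Suppose $gw=w$. Choose $n$ with $w\in W(k_n)$, and put $F=\Phi^n$ on $E_w$. Formula (1), applied to $g$ and to $1$, gives
$$\operatorname{tr}(F^jg)=\operatorname{tr}(F^j)\qquad(j\ge1).$$
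Since $F$ is invertible, the identity is a linear combination of its positive powers. Thus $\operatorname{tr}(g\mid E_w)=\dim E_w$. As $g$ has finite order, it acts trivially on $E_w$.

Consequently, when $w'=gw$, the map $g:E_w\to E_{w'}$ depends only on the pair $(w,w')$. Apply Lemma 2.1 to the finite surjection $\coprod_{g\in G}W\to W\times_YW$. It shows that these maps form a descent datum, which is compatible with $\Phi$. If $\ell\ne p$, the datum preserves any $G$-stable lattice.

So $E$ descends to an object $E_Y\in\mathcal C(Y)$. Every point of $Y(k_n)$ lifts to some $w$ with $\mathrm{Fr}^nw\in Gw$. By (1), $E_Y$ realizes $t|_Y$. The decomposition into $\iota$-pure summands comes from $U$, so it is $G$-equivariant and also descends.

**Step 4: descent to $X$.** Let $x\in X$ be closed, and let $T\subset Y_x$ be smooth, connected and locally closed.

The datum $t|_T$ is pulled back from $x$. It is therefore realized by a direct sum of constant rank one objects. By (F5.4), $(E_Y|_T)^{ss}$ is constant. By (F5.3), $E_Y|_T$ is semisimple in $\mathcal G(T)$, so it is itself constant.

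By (G) and Proposition 3.1, $E_Y$ is constant on $Y_x$. Proposition 3.2 gives $N\in\mathcal C(X)$ with $f^*N\simeq E_Y$.

Let $B_x$ be the multiset of Frobenius eigenvalues of $N$ at $x$. Evaluating at the points provided by (R) gives
$$\sum_{\beta\in B_x}\beta^j=\sum_{\alpha\in A_x}\alpha^j\qquad(j\gg0).$$
A Vandermonde determinant shows that $B_x=A_x$. Thus $N^{ss}$ realizes $t$. ∎

### Proof of Theorem A, given Theorem B(2)

The argument works for every admissible $X$. The datum of an algebraic object satisfies the hypothesis of Theorem B(1), by pullback. This gives existence and uniqueness of companions.

Now let $X$ be connected, and let $E$ be irreducible with determinant of finite order. By (F3) and (F5.2), it is algebraic on the smooth locus. Pull it back to a smooth alteration. Each constituent is then a twist of an algebraic object and is algebraic on a dense open subset, so the twisting constant is algebraic. Hence the pullback is algebraic, and so is $E$.

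By (F3) and (F5.1), the companions of $E$ are irreducible with determinant of finite order. Uniqueness gives the bijections. ∎

### Proof of Corollary C

We use Drinfeld's criterion [Dr, Theorem 2.5]. Let $T$ be smooth and $L/\mathbb Q_\ell$ finite, with $\ell\neq p$. A datum on $T$ is realized by a lisse étale $L$-sheaf provided that:

- its pullback to every smooth curve is so realized; and
- these realizations are tame for all curves mapping to some fixed dominant étale $T$-scheme.

Assume (2). By [Laf], each $t|_C$ has a semisimple $\ell$-adic realization. It is an étale sheaf because its eigenvalues are $\ell$-adic units. Its character lies in a fixed finite extension of $\mathbb Q_\ell$. A further extension of degree $r!$ kills the Brauer obstructions, so all these sheaves are defined over one field $L$ [Dr, Lemma 2.7].

Drinfeld's criterion now applies to every smooth $T$ dominating a component of $X$, using $T\times_XX'\to T$. Theorem B(1) gives (1).

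Conversely, assume (1). Theorem B(1) gives a semisimple $\ell$-adic realization on $X$, which is again étale. Its restrictions to curves are automorphic by [Laf]. For $X'$, take a finite étale cover trivializing a lattice modulo $\ell$. On $X'$ the monodromy is pro-$\ell$, hence tame on every curve. ∎

## 5. Admissible singularities

### Covers of a quasi-resolution

Let $f:Y\to X$ be a quasi-resolution. The sheaf $\mathcal O_Y\cap k(X)$ defines a factorization $Y\to Y_0\to X$. Here $Y_0$ is normal, $Y\to Y_0$ is a finite universal homeomorphism, and $Y_0\to X$ is proper and birational.

We identify the finite étale covers of $Y$ and $Y_0$, and also their points over finite fields. Let $X^\circ\subset X$ be the open set over which $Y_0\to X$ is an isomorphism. Its complement has codimension at least $2$.

**Lemma 5.1.** *Let $h:T\to X$ be dominant, with $T$ smooth and connected. Let $Y'\to Y$ be finite étale.*

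1. *The induced cover of $h^{-1}(X^\circ)$ extends to a finite étale cover $T'\to T$.*
2. *For each $u\in T(k_n)$, there is $y\in Y(k_n)$ above $h(u)$ with $T'_u\simeq Y'_y$.*

*Proof.* By properness, the rational map $T\dashrightarrow Y_0$ is defined in codimension one. Zariski–Nagata purity gives (1).

For (2), we use the Lang–Nishimura argument. Regular parameters at $u\in T_{k_n}$ define a lexicographic valuation ring $O$ of the function field. It dominates the local ring at $u$ and has residue field $k_n$. By properness, $\operatorname{Spec}O\to X$ lifts to $Y_0$. Let $y$ be the image of the closed point. The two covers of the normal scheme $\operatorname{Spec}O$ agree generically, hence everywhere. ∎

**Lemma 5.2.** *Let $x\in X$ be closed.*

1. *If (G) fails at $x$, there are a finite extension $\kappa/k(x)$ and a geometrically connected Galois étale cover of $Y_x\otimes_{k(x)}\kappa$, with group $\Gamma\ne1$, in which every closed point splits completely.*
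2. *For any finite $\kappa/k(x)$, every finite étale cover of $Y_x\otimes_{k(x)}\kappa$ extends to $Y\times_XX'$, for some connected affine étale neighbourhood $(X',x')$ of $x$ with $k(x')=\kappa$.*

*Proof.* For (1), take a nontrivial connected cover of the geometric fibre that splits on all smooth varieties. Its Galois closure is a component of a fibre power, so it has the same property. Choose $\kappa$ over which this closure, its group action, and its splittings on a finite smooth stratification are all defined.

Part (2) follows from proper base change for finite étale covers over a henselian local ring [SGA4, XII 5.9], and a limit argument. ∎

Now let $X'\to X$ be étale with $X'$ connected and affine, and let $Y'\to Y\times_XX'$ be a connected finite étale cover. Let $Y_0'$ be the corresponding cover of $Y_0\times_XX'$, and form the Stein factorization
$$Y_0'\longrightarrow X''\longrightarrow X'.$$
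The variety $X''$ is normal and finite over $X'$. It is étale over the preimage of $X^\circ$.

The map $Y'\to X''$ is a quasi-resolution, since $Y'$ is the quotient of a component of $W\times_YY'$ by its stabilizer in $G$. We call it a quasi-resolution *derived from $f$*.

The next proposition reduces (G) to the existence of rational points.

**Proposition 5.3.** *Suppose that for every derived quasi-resolution and every finite field $\kappa\supset k$, each $x''\in X''(\kappa)$ that is the only point above its image in $X'$ lifts to $Y'(\kappa)$. Then all closed fibres of $f$ satisfy (G) and (R).*

*Proof.* Taking $X''=X$ gives (R).

Suppose (G) fails at $x$. Take the cover $Z'\to Z=Y_x\otimes_{k(x)}\kappa$ of Lemma 5.2(1), and an element $g\in\Gamma$ of order $m>1$. Let $\kappa_m/\kappa$ have degree $m$, with Frobenius $\sigma$. Form the twisted cover
$$Z^g=(Z'\otimes_\kappa\kappa_m)/\langle(g,\sigma)\rangle\longrightarrow Z.$$
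It is geometrically connected over $\kappa$. Above a point of $Z(\kappa)$, its fibre is $\Gamma$, with Frobenius acting by translation by $g^{\pm1}$. Hence $Z^g$ has no $\kappa$-rational point.

Extend $Z^g$ by Lemma 5.2(2), and let $Y'$ be the connected component containing it. Since $Z^g$ is geometrically connected, $X''$ has exactly one point above $x'$, and its residue field is $\kappa$. By hypothesis, this point lifts to a $\kappa$-rational point of $Z^g$. This is a contradiction. ∎

### Rational points on fibres

Call a quasi-resolution *acyclic* if $H^i_{\text{ét}}(Y_{\bar x},\mathbb Q_p)=0$ for all $i>0$ and all $\bar x\in X(\bar k)$. This property is étale local on $X$.

**Lemma 5.4.** *An acyclic quasi-resolution is surjective on points over every finite field.*

*Proof.* Let $x\in X(\kappa)$. The complex $R\Gamma(Y_{\bar x},\mathbb Z_p)$ is perfect, and Frobenius has trace $1$ on it. Its reduction modulo $p$ is $R\Gamma(Y_{\bar x},\mathbb F_p)$. The trace formula modulo $p$ for proper schemes [SGA7, XXII] gives $\#Y_x(\kappa)\equiv1\pmod p$. ∎

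We use three vanishing theorems.

- **(V1)** F-rational varieties over a perfect field are $\mathbb Q_p$-rational [B, Theorem C]. In particular, $R^if_*\mathbb Q_p=0$ for $i>0$ and every quasi-resolution $f$.
- **(V2)** If a normal variety admits a finite surjection from a smooth one, then for every quasi-resolution $f$, the sheaves $R^if_*W\mathcal O_Y$ with $i>0$ are killed by a power of $p$ [CR, Theorem 2].
- **(V3)** Three-dimensional klt singularities over a perfect field of characteristic $p>5$ are rational [ABL]. In particular, $R^if_*\mathcal O_Y=0$ for $i>0$ and every resolution $f$.

In each case $f$ is acyclic. For (V1), this is proper base change.

For (V2) and (V3), a power of $p$ independent of $n$ kills $R^if_*W_n\mathcal O_Y$ for all $i>0$. In (V2), this follows from $W_n\mathcal O=W\mathcal O/V^n$. In (V3), it follows by induction on $n$. Moreover $F-1$ is étale-locally surjective on $f_*W_n\mathcal O_Y$, because $f_*\mathcal O_Y$ is finite over $\mathcal O_X$. The Artin–Schreier–Witt sequence then shows that one power of $p$ kills every $R^if_*\mathbb Z/p^n$ with $i>0$. Proper base change gives acyclicity.

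### Proof of Theorem B(2)

We may assume that $X$ is connected, affine and of one of the five types. In cases (a)–(c), choose any quasi-resolution. In cases (a)–(d), we verify the hypothesis of Proposition 5.3.

**(a)** Let $x''$ be the only point above $x'$. Put $R=\mathcal O_{X',x'}$ and $S=\mathcal O_{X'',x''}$. Splinters are preserved by essentially étale maps [DT, Theorem A], so $R$ is a splinter. We show that $S$ is one, following the trace argument of [CST].

The extension $R\subset S$ is finite, local and étale in codimension one. Therefore
$$\operatorname{Hom}_R(S,R)=S\cdot\operatorname{Tr},$$
since both sides are reflexive and agree in codimension one. Also $\operatorname{Tr}(\mathfrak m_S)\subset\mathfrak m_R$. Indeed, the minimal polynomial of an element of $\mathfrak m_S$ reduces modulo $\mathfrak m_R$ to a power of the variable.

Let $S\subset S_1$ be a finite extension. Choose an $R$-linear map $\varphi:S_1\to R$ with $\varphi(1)=1$. By adjunction, $\varphi=\operatorname{Tr}\circ\psi$ for an $S$-linear map $\psi:S_1\to S$. Then $\psi(1)\notin\mathfrak m_S$, so $S\subset S_1$ splits.

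Thus $S$ is a splinter. Excellent splinters are F-rational [Sm], and the F-rational locus is open [V]. Apply (V1) and Lemma 5.4 to a neighbourhood of $x''$.

**(b)** Work étale locally on $X'$, and take a finite surjection $T\to X'$ with $T$ smooth and connected. Lemma 5.1(1) gives a finite étale cover $T'\to T$. By normality, $T'$ maps to $X''$, and this map is finite and surjective. Thus $X''$ is again of type (b). Apply (V2) and Lemma 5.4.

**(c)** Embed $H$ in $\mathrm{GL}_n$. Since $\mathrm{GL}_n/H$ is affine, we may replace $(V,H)$ by $(\mathrm{GL}_n\times^HV,\mathrm{GL}_n)$. So we may assume that $H$ is connected.

Invariants commute with flat base change, so $V'=V\times_XX'$ satisfies $k[V']^H=k[X']$. In particular $V'$ is connected. Lemma 5.1(1) gives a finite étale cover $V''\to V'$, equal to $V'\times_{X'}X''$ above $X^\circ$. By normality, the $H$-action and the map to $X''$ extend to $V''$.

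The ring $k[V'']^H$ is integral over $k[X']$, because the characteristic polynomial of an invariant element has invariant coefficients. It contains $k[X'']$, is torsion-free over $k[X']$, and agrees with $k[X'']$ generically by flat base change. Since $X''$ is normal, $k[V'']^H=k[X'']$.

Let $x''\in X''(\kappa)$. The geometric fibre of $V''\to X''$ over $x''$ contains a unique closed orbit, which is therefore stable under Frobenius. By Lang's theorem, this orbit has a $\kappa$-point. Now $V''$ is smooth and connected and dominates $X''$. Lemma 5.1(2), applied to the quasi-resolution $Y'\to X''$, lifts $x''$ to $Y'(\kappa)$.

**(d)** Take for $f$ a projective log resolution of the klt pair $(X,D)$ [CP]. Let $D''$ be the pullback of $D$ to $X''$. Since $X''\to X$ is étale in codimension one, $K_{X''}+D''$ is the pullback of $K_X+D$.

Since $Y'\to Y$ is étale, $Y'$ is a log resolution of $(X'',D'')$, and its discrepancies are pulled back from $Y$. So $(X'',D'')$ is klt. Apply (V3) and Lemma 5.4.

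**(e)** Here we check (G) and (R) directly. A normal connected geometric fibre is irreducible, so (R) follows from the Lang–Weil estimates. A cover that splits on its smooth locus is split, which gives (G).

For a tree of curves, a cover that splits on every component comes from a covering of the dual graph. It is therefore split. Frobenius fixes a vertex or an edge of the tree. This gives a geometrically irreducible component or a rational node, and hence (R). ∎

## 6. Sharpness: proof of Theorem B(3)

The first construction below extends the mechanism of Drinfeld's examples [Dr, §6].

We may assume that $X$ is connected, affine and of positive dimension. Take any quasi-resolution $f$, a closed point $x$, and a prime $\ell\ne p$. Suppose (G) or (R) fails at $x$. We construct a datum on an étale neighbourhood of $x$ that satisfies the hypothesis of Theorem B(1) but has no $\ell$-adic realization.

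**Suppose (G) fails.** Take the cover $Z'\to Z$ of Lemma 5.2(1), and extend it to $Y'\to Y\times_XX'$ by Lemma 5.2(2). Shrink $X'$ so that $X'\setminus\{x'\}$ is smooth.

Lemma 5.1(1) gives a finite étale cover of $X'\setminus\{x'\}$. Let $t$ be the datum of its permutation sheaf, extended by $A_{x'}=\{1,\dots,1\}$.

Let $T$ be smooth, connected and dominant over $X'$, and let $T'\to T$ be the cover of Lemma 5.1(1). Its permutation sheaf realizes $t|_T$ away from the fibre over $x'$. It also does so on that fibre, because those points split completely by Lemma 5.1(2).

Suppose $N$ realizes $t$ on $X'$. Let $E$ be the permutation sheaf of $Y'$ on $Y\times_XX'$. It is semisimple, so $E\simeq(f^*N)^{ss}$ by (U). Hence $E$ is constant on $Z$. This is impossible, since $Z'\to Z$ is geometrically connected of degree greater than $1$.

**Suppose (R) fails.** Put $\kappa=k(x)$, and stratify $Y_x$ by smooth connected subvarieties. By Lang–Weil, their fields of constants have degrees $d_i>1$ over $\kappa$. Put $m=\prod d_i$. Then $Y_x$ has no point over an extension of $\kappa$ of degree prime to $m$.

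Consider the function on $\mathbb Z/m$ equal to $m$ on units and $0$ elsewhere. Its Fourier coefficients are Ramanujan sums, hence integers. So it equals $\chi_P-\chi_Q$ for representations $P,Q$ of $\mathbb Z/m=\operatorname{Gal}(\kappa_m/\kappa)$. These have equal dimension and are not isomorphic.

Choose a $\kappa$-rational point $x'\in X_\kappa$ above $x$, and a connected open neighbourhood $X'$ that is smooth outside $x'$. Define $t$ using $P$ away from $x'$, and $Q$ at $x'$.

Let $T$ be smooth, connected and dominant over $X'$. By Lemma 5.1(2), every closed point of $T$ above $x'$ has degree over $\kappa$ not prime to $m$. The characters $\chi_P$ and $\chi_Q$ agree on all multiples of such a degree. So $P|_T$ realizes $t|_T$.

A realization of $t$ on $X'$ would have semisimplification $P|_{X'}$ by (U). Evaluating at $x'$ would give $P\simeq Q$, a contradiction. ∎
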